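\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\mm{\mathfrak m}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\embdim}{emb\,dim}
\let\epsilon\varepsilon
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Five-generated numerical semigroups]{On the Hilbert function of five-generated numerical semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Hilbert function of the tangent cone $\gr_\mm K[H]$ may decrease when the numerical semigroup $H$ has only five generators. By gluing we obtain five-generated complete intersections for which it decreases on arbitrarily long intervals, and by arbitrarily large amounts. Thus Rossi's problem for complete intersection monomial curves has a negative answer already in affine $5$-space. Four is the only embedding dimension left undecided.
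\end{abstract}

\maketitle

\section*{Introduction}

Let $H$ be a numerical semigroup, that is, a submonoid of $\NN$ with finite complement. We write $\embdim(H)$ for the number of its minimal generators. Given a field $K$, let $K[H]=K[z^h:h\in H]$ and let $\mm$ be the ideal generated by the $z^h$ with $h\neq 0$. One calls $H$ a complete intersection (CI) if $K[H]$ can be defined by $\embdim(H)-1$ equations.

The order $\ord_H(h)$ of $h\in H$ is the largest number of nonzero elements of $H$ that add up to $h$. The Hilbert function of the tangent cone $\gr_\mm K[H]$ is
$$
\HF_H(n)=\dim_K\mm^n/\mm^{n+1}=|\{h\in H:\ord_H(h)=n\}|.
$$

This function is non-decreasing when the tangent cone is Cohen-Macaulay, and by a theorem of Elias \cite{Elias} also when $\embdim(H)\leq 3$. In 1975 Herzog and Waldi \cite{HW} found a semigroup with ten generators for which it decreases. For curve singularities with several branches, decreasing Hilbert functions occur in every embedding dimension at least four, by work of Orecchia \cite{Orecchia} and of Gupta and Roberts \cite{GR}. For numerical semigroups we know of no published example with fewer than ten generators. We refer to \cite{dAdMM} and \cite{OT} for restrictions on such examples.

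Rossi asked in \cite[Problem 4.9]{Rossi} whether the Hilbert function of a one-dimensional Gorenstein local ring is non-decreasing. Oneto, Strazzanti and Tamone \cite{OST} gave counterexamples of large embedding dimension. The question for complete intersections is recorded as open in \cite{Puth}, and for CI numerical semigroups in the problem list of Moscariello and Sammartano \cite{MS}. It has a positive answer for many families obtained by gluing, see \cite{AM}, \cite{AMS} and \cite{JZ}.

We show in Theorem \ref{thm:example} that the Hilbert function of
$$
\langle 4210,\ 4211,\ 4252,\ 8110,\ 38828\rangle
$$
decreases. In Theorem \ref{thm:ci} we construct infinitely many CI semigroups with five generators and decreasing Hilbert function. The examples extend to all larger embedding dimensions, see Corollary \ref{cor:all}.

Our examples resemble Stamate's construction \cite[Proposition 1.7]{Stamate} of quadratic tangent cones that are not Cohen-Macaulay, the first of which appear in embedding dimension five. He builds a CI semigroup by successive gluings, which keeps the tangent cone under control, and then adjoins one large generator that fills the last gap. His semigroups with five generators still have non-decreasing Hilbert function (\cite[Remark 2.9]{Stamate}). We follow him in using gluings, and our examples also have a large generator, with two differences. The large generator is placed so that it fills the last gaps of a high power of the maximal ideal. The gluings have large degree instead of degree two, and they turn the growth of a sumset into the Hilbert function of a complete intersection.

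Both theorems rest on one count, Proposition \ref{prop:growth}, whose proof is given in Section \ref{sec:count}. We do not settle the case $\embdim(H)=4$. Proposition \ref{prop:three} shows that our gluing construction cannot reach it.

\section{An example with five generators}
\label{sec:example}

All intervals below are intervals of integers. Given an integer $c\geq 2$, we call the set
$$
T(x,\tau)=\{x+i+jc:\ i,j\in\NN,\ i+j\leq\tau\}
$$
the \emph{triangle} with corner $x$ and size $\tau$. It is empty when $\tau<0$. For positive integers $e,v,d,w$ and $\epsilon\in\{0,1\}$ we set
\begin{equation}
\label{eq:E}
E_t=\bigcup_{a,j,k\in\NN}T\big(a(e-v)+je+k(de+w),\ t-a+\epsilon(j-k)\big).
\end{equation}
Clearly $E_t\subseteq E_{t+1}$ and $e+E_t\subseteq E_t$. We use the two choices of parameters in Table \ref{table:data}.

\begin{table}[ht]
\caption{The parameters}
\label{table:data}
\centering
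\begin{tabular}{c r r r r r r r r}
\hline\hline
 & $\epsilon$ & $c$ & $e$ & $v$ & $d$ & $w$ & $t_0$ & $t_1$\\
\hline
(A) & 1 & 42 & 4210 & 310 & 8 & 938 & 39 & 41\\
(B) & 0 & 73 & 17107 & 978 & 13 & 1921 & 69 & 72\\
\hline
\end{tabular}
\end{table}

\begin{Proposition}
\label{prop:growth}
For the parameters in Table \ref{table:data} the following hold.
\begin{enumerate}
\item[(i)] If $t\geq t_0$, then $E_t$ contains every integer $\geq de$.
\item[(ii)] If $t_0\leq t<t_1$, then $|E_{t+1}\setminus E_t|$ equals $t+352$ in case {\rm(A)} and $t+1047$ in case {\rm(B)}.
\end{enumerate}
\end{Proposition}

The point is that $|E_{t+1}\setminus E_t|$ increases with $t$. We postpone the proof to Section \ref{sec:count} and draw the first consequence.

\begin{Theorem}
\label{thm:example}
The semigroup $H=\langle 4210, 4211, 4252, 8110, 38828\rangle$ has embedding dimension $5$, and
$$
\HF_H(39)=3819>3818=\HF_H(40).
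$$
\end{Theorem}

\begin{proof}
With the parameters (A) the listed generators are
$$
e,\quad e+1,\quad e+c,\quad 2e-v,\quad (d+1)e+w.
$$
The first four are smaller than $2e$, so they are minimal. If we count $8110$ as twice $4055$, any sum of these four is a sum of $N$ numbers from $[4055,4252]$ for some $N$. Since $9\cdot 4252<38828<10\cdot 4055$, the fifth generator is minimal, too.

Consider the sums of $\tau$ of the first three generators, $a$ copies of the fourth and $k$ copies of the fifth. Writing $\tau+a+k=t+j$, they form the set
$$
te+T\big(a(e-v)+je+k(de+w),\ t-a+j-k\big).
$$
Such a sum has at least $t$ terms exactly when $j\geq 0$. Hence the elements of $H$ of order at least $t$ form the set $te+E_t$. Since $e+E_t\subseteq e+E_{t+1}\subseteq E_t$, we get the usual formula
$$
\HF_H(t)=|E_t\setminus(e+E_t)|-|E_{t+1}\setminus E_t|=e-|E_{t+1}\setminus E_t|.
$$
By Proposition \ref{prop:growth} this equals $3858-t$ for $t=39$ and $t=40$.
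\end{proof}

\begin{Remark}
The following picture may help the reader, although the proofs do not use it. Wind the integers around a cylinder, $c$ to a turn. Then $E_t$ consists of one isolated triangle, several rings of overlapping triangles, and a solid tail. As $t$ grows, the boundary of the isolated triangle gets longer and the boundary of each ring keeps its length. A hole would have a shrinking boundary and would offset the gain. Holes would appear where two consecutive rings first touch, and the triangle contributed by the fifth generator covers exactly this place.
\end{Remark}

\section{Gluings and complete intersections}
\label{sec:ci}

We first recall how the order behaves under gluing. The construction goes back to Watanabe \cite{Watanabe} and Delorme \cite{Delorme}, and orders in glued semigroups are studied in \cite{JZ}. We include a proof of the version we need.

\begin{Lemma}
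\label{lemma:gluing}
Let $L$ be a numerical semigroup and $q_1,\dots,q_r\geq 2$ pairwise coprime integers with product $Q$. Let $\ell_1,\dots,\ell_r\in L$ have order at least $2$ and satisfy $\gcd(q_i,\ell_i)=1$. Put $h_i=\ell_iQ/q_i$ and $H=\langle QL,h_1,\dots,h_r\rangle$.
\begin{enumerate}
\item[(i)] Every $h\in H$ can be written uniquely as $h=Qb+\sum j_ih_i$ with $b\in L$ and $0\leq j_i<q_i$. Its order is $\omega(b)+\sum j_i$, where
$$
\omega(b)=\max\Big\{\ord_L(b')+\sum r_iq_i:\ b=b'+\sum r_i\ell_i,\ b'\in L,\ r_i\in\NN\Big\}.
$$
\item[(ii)] $H$ is a numerical semigroup and $\embdim(H)=\embdim(L)+r$. If $L$ is CI, then so is $H$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Modulo $q_i$ the element $h_i$ is invertible, while $Q$ and the other $h_j$ vanish. So the generators of $H$ are coprime, and in any expression of $h$ the coefficient of $h_i$ is determined modulo $q_i$. As $q_ih_i=Q\ell_i$, this proves (i).

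By (i), the $h_i$ and the elements $Qb$, with $b$ a minimal generator of $L$, have order one. This gives the embedding dimension. Also by (i), the surjection
$$
K[L][y_1,\dots,y_r]/(y_1^{q_1}-z^{\ell_1},\dots,y_r^{q_r}-z^{\ell_r})\longrightarrow K[H]
$$
given by $z^b\mapsto z^{Qb}$ and $y_i\mapsto z^{h_i}$ takes a $K$-basis to a $K$-basis. So it is an isomorphism, and the last claim follows.
\end{proof}

From now on $e,c,v,d,w$ are the parameters (B). We set $g=de+w=224312$ and
$$
\alpha_1=1,\qquad \alpha_2=c=73,\qquad \alpha_3=e-v=127^2.
$$
Since $\epsilon=0$, the set \eqref{eq:E} is a sumset:
\begin{equation}
\label{eq:sumset}
E_t=\Big\{je+kg+\sum_{i=1}^3 r_i\alpha_i:\ j,k,r_i\in\NN,\ \sum_{i=1}^3 r_i\leq t\Big\}.
\end{equation}

\begin{Theorem}
\label{thm:ci}
Let $W>446801$ be a multiple of $2\cdot 73\cdot 127$. Put
$$
(q_1,q_2,q_3)=(W,W+1,W-1),\qquad Q=q_1q_2q_3,\qquad \ell_i=q_ie+\alpha_i.
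$$
Then
$$
H=\langle\, Qe,\ Q(e+g),\ \ell_1Q/q_1,\ \ell_2Q/q_2,\ \ell_3Q/q_3\,\rangle
$$
is a CI numerical semigroup of embedding dimension $5$, and
$$
\HF_H(n-1)-\HF_H(n)\geq W-446801\quad\text{for }\ 72W+100\leq n\leq 73W-101.
$$
\end{Theorem}

\begin{proof}
One has $\gcd(e,g)=\gcd(17107,1921)=1$, so $L=\langle e,e+g\rangle$ is a numerical semigroup, and it is CI. Each $\ell_i$ is larger than $e(e+g)$, so it lies in $L$ and has order at least $2$. By the choice of $W$ the $q_i$ are pairwise coprime, and $\gcd(q_i,\ell_i)=\gcd(q_i,\alpha_i)=1$. Lemma \ref{lemma:gluing} gives the first assertion.

Let $\omega$ be as in that lemma. We have
$$
k_0e+k(e+g)+\sum r_i\ell_i=\Big(k_0+k+\sum r_iq_i\Big)e+kg+\sum r_i\alpha_i.
$$
Therefore, for $m\geq 0$, the set $\{b\in L:\omega(b)\geq m\}$ equals $me+D_m$, where
$$
D_m=\Big\{je+kg+\sum r_i\alpha_i:\ j,k,r_i\in\NN,\ k+\sum r_iq_i\leq m+j\Big\}.
$$
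Note that $D_m\subseteq D_{m+1}$ and $e+D_m\subseteq D_m$. We claim that
\begin{equation}
\label{eq:compare}
D_{tW+u}=E_t\quad\text{for }\ 69\leq t\leq 72\ \text{ and }\ 100\leq u\leq W-100.
\end{equation}
Both sets are stable under adding $e$, and $E_t$ contains $[13e,14e)$ by Proposition \ref{prop:growth}(i). So it is enough to compare their elements below $14e$. In any expression of such an element one has $j\leq 13$ and $k\leq 1$. If $\sum r_i\leq t$, then
$$
k+\sum r_iq_i\leq 1+t(W+1)\leq tW+u.
$$
If $\sum r_i>t$, then
$$
\sum r_iq_i\geq (t+1)(W-1)\geq tW+W-73>tW+u+j.
$$
Comparing with \eqref{eq:sumset} we obtain \eqref{eq:compare}.

Let $\delta(m)=|\NN\setminus D_m|$, a non-increasing function of $m$. The number of $b\in L$ with $\omega(b)<m$ is $me+\delta(m)-|\NN\setminus L|$. Let $\lambda(n)$ be the number of elements of $H$ of order less than $n$. For $n\geq 3W$, Lemma \ref{lemma:gluing}(i) shows that $\lambda(n)$ is the sum of the numbers just computed, taken at $m=n-j_1-j_2-j_3$ with $0\leq j_i<q_i$. Now
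$$
\HF_H(n)-\HF_H(n-1)=\lambda(n+1)-2\lambda(n)+\lambda(n-1).
$$
In this second difference the terms that are affine in $m$ cancel, and the sums over $j_1$ and $j_2$ telescope. What remains is
\begin{equation}
\label{eq:difference}
\HF_H(n)-\HF_H(n-1)=\sum_{m=n+3-W}^{n+1}\Theta(m),
\end{equation}
where
$$
\Theta(m)=\delta(m)-\delta(m-W)-\delta(m-W-1)+\delta(m-2W-1).
$$

For $n$ as in the statement, all $m$ in \eqref{eq:difference} lie in $[71W+103,\,73W-100]$. Suppose $m=tW+u$ with $t\in\{71,72\}$ and $101\leq u\leq W-100$. Then by \eqref{eq:compare} and Proposition \ref{prop:growth}(ii),
\begin{equation}
\label{eq:theta}
\Theta(m)=|E_{t-1}\setminus E_{t-2}|-|E_t\setminus E_{t-1}|=-1.
\end{equation}
The other values of $m$ lie in $[72W-99,\,72W+100]$, so there are at most $200$ of them. For these we use that $\delta$ is non-increasing:
$$
\Theta(m)\leq\delta(70W-100)-\delta(71W+100)=|E_{71}\setminus E_{69}|=1116+1117=2233.
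$$
The sum in \eqref{eq:difference} has $W-1$ terms, so it is at most
$$
-(W-1)+200\cdot 2234=446801-W.\qedhere
$$
\end{proof}

The smallest admissible value is $W=463550$. To raise the embedding dimension we use the quadratic gluings of Herzog and Stamate \cite{HeS}.

\begin{Corollary}
\label{cor:all}
Let $r\geq 5$ and $N\geq 1$. There exists a CI numerical semigroup $H$ with $\embdim(H)=r$ such that $\HF_H(n-1)-\HF_H(n)\geq N$ for $N$ consecutive values of $n$.
\end{Corollary}

\begin{proof}
For $r=5$ take $W$ large in Theorem \ref{thm:ci}. Now let $L$ be CI, let $\ell\in L$ be odd and of order at least $2$, and let $H=\langle 2L,\ell\rangle$. By Lemma \ref{lemma:gluing}, $H$ is CI and has one more generator than $L$. Since $\ord_L(\ell)\geq 2$, in that lemma we have $\omega=\ord_L$. Hence
$$
\HF_H(n)=\HF_L(n)+\HF_L(n-1).
$$
So $N+1$ consecutive drops of size at least $N$ for $L$ give $N$ such drops for $H$, and we conclude by induction on $r$.
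\end{proof}

\begin{Remark}
Arslan, Mete and \c{S}ahin asked in \cite{AMS} whether gluing preserves the property of having a non-decreasing Hilbert function. The semigroup in Theorem \ref{thm:ci} arises from the $2$-generated semigroup $L$ by three successive gluings with $\NN$. So the property is lost at one of these steps, and the answer is negative.
\end{Remark}

With two gluings instead of three we would get a $4$-generated semigroup. In view of \eqref{eq:theta}, we would then need a sumset like \eqref{eq:sumset} with increasing growth and only two $\alpha_i$. There is no such sumset. Below, $tA$ denotes the set of sums of $t$ elements of $A$.

\begin{Proposition}
\label{prop:three}
Let $B=\langle b_1,b_2\rangle$ be a numerical semigroup and let $A=\{0,a_1,a_2\}\subset\NN$. Then the sequence $\gamma_t=|(B+(t+1)A)\setminus(B+tA)|$ is non-increasing.
\end{Proposition}

\begin{proof}
Write $a_i=\varphi_ib_1+\psi_ib_2$ with $\varphi_i,\psi_i\in\ZZ$. On $\ZZ^3$ consider the linear forms
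$$
\varphi(r_1,r_2,s)=\varphi_1r_1+\varphi_2r_2+b_2s,\qquad \psi(r_1,r_2,s)=\psi_1r_1+\psi_2r_2-b_1s.
$$
Let $P_k=\{(r_1,r_2,s)\in\NN^2\times\ZZ:r_1+r_2\leq k\}$ and
$$
m_k(y)=\min\{\varphi(p):p\in P_k,\ \psi(p)\leq y\}.
$$
Then $xb_1+yb_2\in B+kA$ if and only if $x\geq m_k(y)$. Hence
\begin{equation}
\label{eq:gamma}
\gamma_k=\sum_{y=0}^{b_1-1}\big(m_k(y)-m_{k+1}(y)\big).
\end{equation}
Fix $t\geq 1$. We prove that $\gamma_{t-1}\geq\gamma_t$ for the numbers defined by \eqref{eq:gamma}, allowing $\varphi_1$ to be any rational number. We call distinct $p,p'\in P_{t+1}$ \emph{comparable} if $\varphi(p)\leq\varphi(p')$ and $\psi(p)\leq\psi(p')$.

Assume first that there is a comparable pair. Multiplying $\varphi$ by a positive integer multiplies all $\gamma_k$ by it, so we may assume that $\varphi$ is integral. This may change $b_2$, and we no longer require $\gcd(b_1,b_2)=1$. Let $R=\mathbb C[[X,Y]]/(X^{b_2}-Y^{b_1})$, and let $I$ be the fractional ideal generated by $1$ and $f_i=X^{\varphi_i}Y^{\psi_i}$, $i=1,2$. The elements $X^{m_k(y)}Y^y$ with $0\leq y<b_1$ form a $\mathbb C[[X]]$-basis of $I^k$. Thus $\gamma_k$ is the length of $I^{k+1}/I^k$.

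Comparable points differ in $(r_1,r_2)$. So there are distinct monomials $u,u'$ in two variables, of degree at most $t+1$, such that $u'(f_1,f_2)=\theta\, u(f_1,f_2)$ for some $\theta\in R$. Choose $\xi_1,\xi_2\in\mathbb C$ general and put $g_i=f_i-\xi_i$. Then $I^{t+1}=R+(g_1,g_2)I^t$. The module $(g_1,g_2)I^t$ contains $u'(\xi_1,\xi_2)-\theta\, u(\xi_1,\xi_2)$, which is a unit of $R$. Therefore $I^{t+1}=(g_1,g_2)I^t$, and multiplication by $g_2$ maps $I^t/g_1I^{t-1}$ onto $I^{t+1}/g_1I^t$.

As $\xi_1$ is general, $g_1$ is invertible in the finite $\mathbb C((X))$-algebra $R[X^{-1}]$. The length of $I^{k+1}/g_1I^k$ is $\gamma_k$ plus the $X$-adic valuation of the determinant of $g_1$ on this algebra. Hence $\gamma_{t-1}\geq\gamma_t$.

Assume now that there is no comparable pair. Then $\psi$ is injective on $P_{t+1}$, and $\varphi$ decreases as $\psi$ increases. We let $\varphi_1$ vary. Up to translation by $(0,0,1)$ there are finitely many pairs of points of $P_{t+1}$ that are consecutive with respect to $\psi$. So the values of $\varphi_1$ for which $\varphi$ stays weakly decreasing are defined by finitely many rational linear inequalities. They form a bounded interval, because $\psi(1,0,0)$ lies between $\psi(0,0,s)$ and $\psi(0,0,s+1)$ for some $s$.

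On this interval, and for $k\leq t+1$, the minimum $m_k(y)$ is attained at the point of $P_k$ with the largest $\psi\leq y$. This point does not depend on $\varphi_1$, so $\gamma_{t-1}-\gamma_t$ is an affine function of $\varphi_1$. At each endpoint there is a comparable pair. By the first case the function is nonnegative at both endpoints, hence on the whole interval.
\end{proof}

Proposition \ref{prop:three} only rules out our method. We do not know whether the Hilbert function of a $4$-generated numerical semigroup can decrease, even in the CI case.

\section{Counting the triangles}
\label{sec:count}

This section contains the proof of Proposition \ref{prop:growth}. For $k=jc+i\geq 0$ with $0\leq i<c$ we put $\sigma(k)=i+j$. Then $x+k\in T(x,\tau)$ if and only if $\sigma(k)\leq\tau$. Note that $\sigma(k+c)=\sigma(k)+1$, and that the largest element of $T(x,\tau)$ is $x+c\tau$.

\begin{Lemma}
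\label{lemma:cover}
Let $x'-x=\beta c+\eta$ with $\beta\geq 0$ and $0<\eta<c$, and let
$$
J=\min\{\tau-\beta-\eta,\ \tau'-c+\eta+1\}.
$$
Then $T(x,\tau)\cup T(x',\tau')$ contains the interval $[x',\,x'+(J+1)c)$.
\end{Lemma}

\begin{proof}
Let $k=jc+i$ with $0\leq j\leq J$ and $0\leq i<c$. If $i<c-\eta$, then $\sigma(k)\leq J+c-\eta-1\leq\tau'$. Otherwise $k+x'-x=(j+\beta+1)c+(i+\eta-c)$, and therefore $\sigma(k+x'-x)\leq J+\beta+\eta\leq\tau$.
\end{proof}

The triangles in \eqref{eq:E} with $k=0$ are
$$
T_{s,a}(t)=T\big(se-av,\ t-a+\epsilon(s-a)\big),\qquad 0\leq a\leq s.
$$
Among the others we only need $T^*(t)=T(de+w,\ t-\epsilon)$. We set
$$
U_s(t)=\bigcup_{a=0}^sT_{s,a}(t),\qquad y_s=se-(s-1)v.
$$
The least element of $U_s(t)$ is $s(e-v)$, the corner of $T_{s,s}(t)$. For $s\geq 1$ the next corner is $y_s$. We drop the argument $t$ when it is clear.

\subsection{The solid part}
Let $t\geq t_0$. We apply Lemma \ref{lemma:cover} to the pairs of triangles in Table \ref{table:cover}. The sizes listed there are those for $t=t_0$, and in the first row of each case they are the smallest that occur for $1\leq a\leq s\leq d+1$. Larger sizes can only increase $J$.

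\begin{table}[ht]
\caption{Applications of Lemma \ref{lemma:cover}}
\label{table:cover}
\centering
\begin{tabular}{c l l c r r r}
\hline\hline
 & triangles & $x'-x$ & $\tau,\tau'$ & $J$ & $(J+1)c$ & needed\\
\hline
(A) & $T_{s,a},\ T_{s,a-1}$ & $310=7c+16$ & $30,32$ & 7 & 336 & 310\\
 & $T_{d,1},\ T_{d,0}$ & $310=7c+16$ & $45,47$ & 22 & 966 & 938\\
 & $T_{d,0},\ T^*$ & $938=22c+14$ & $47,38$ & 11 & 504 & 482\\
 & $T^*,\ T_{d+1,d+1}$ & $482=11c+20$ & $38,30$ & 7 & 336 & 310\\
\hline
(B) & $T_{s,a},\ T_{s,a-1}$ & $978=13c+29$ & $55,56$ & 13 & 1022 & 978\\
 & $T_{d,1},\ T_{d,0}$ & $978=13c+29$ & $68,69$ & 26 & 1971 & 1921\\
 & $T_{d,0},\ T^*$ & $1921=26c+23$ & $69,69$ & 20 & 1533 & 1494\\
 & $T^*,\ T_{d+1,d+1}$ & $1494=20c+34$ & $69,55$ & 15 & 1168 & 978\\
\hline
\end{tabular}
\end{table}

In each case, the first row shows that $T_{s,a}\cup T_{s,a-1}$ contains the $v$ integers starting at the corner of $T_{s,a-1}$. Taking the union over $a$ we get
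\begin{equation}
\label{eq:solid}
[y_s,\ se+v)\subseteq U_s(t)\quad\text{for }1\leq s\leq d+1.
\end{equation}
The other three rows show that $E_t$ contains the consecutive intervals
$$
[de,\ de+w),\qquad [de+w,\ (d+1)(e-v)),\qquad [(d+1)(e-v),\ y_{d+1}),
$$
whose lengths appear in the last column. Together with \eqref{eq:solid} for $s=d$ and $s=d+1$, this gives $[y_d,\,(d+1)e+v)\subseteq E_t$. This interval has more than $e$ elements and $e+E_t\subseteq E_t$. Hence
\begin{equation}
\label{eq:tail}
[y_d,\infty)\subseteq E_t.
\end{equation}
As $y_d<de$, part (i) is proved.

\subsection{Disjointness}
Let $t_0\leq t\leq t_1$, and note that $t_1=c-1$. The triangles with $k\geq 1$ in \eqref{eq:E}, and the $T_{s,a}$ with $s>d$, have their corners beyond $de$. So the only triangles with a corner smaller than $y_d$ are those in $U_0,\dots,U_{d-1}$, and $T_{d,d}$. We show that these $d+1$ sets are pairwise disjoint, and that $U_0,\dots,U_{d-1}$ lie below $y_d$.

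For $s\leq d-1$ the size of $T_{s,a}$ is at most $\tau^*=t_1+\epsilon(d-1)$, which is $48$ in case (A) and $72$ in case (B). We have
$$
c\tau^*<e-(d-1)v,
$$
namely $2016<2040$ in case (A) and $5256<5371$ in case (B). Therefore
$$
\max T_{s,a}<(s+1)e-(a+d-1)v.
$$
If $(s,a)\neq(d-1,0)$, the right side is at most $(s+1)(e-v)=\min U_{s+1}$. If $(s,a)=(d-1,0)$, it equals $y_d$.

It remains to check that $T_{d-1,0}$ and $T_{d,d}$ do not meet. The difference of their corners is
$$
e-dv=(\tau^*+1-d)c+d,
$$
namely $1730=41\cdot 42+8$ in case (A) and $4393=60\cdot 73+13$ in case (B). An element of $T_{d,d}$ has the form $(d-1)e+k$, where $k=e-dv+i+jc$ with $i,j\geq 0$ and $i\leq t_1-d$. Since $d+i<c$, we get $\sigma(k)=\tau^*+1+i+j>\tau^*$. So this element is not in $T_{d-1,0}$.

For $1\leq s\leq d$ let $U_s^-$ be the set of elements of $U_s$ smaller than $y_s$, and let $U_s^+=U_s\setminus U_s^-$. Then $U_s^-\subseteq T_{s,s}$. Using \eqref{eq:tail} we obtain the disjoint union
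\begin{equation}
\label{eq:union}
E_t=U_0\ \sqcup\ \bigsqcup_{s=1}^{d}U_s^-\ \sqcup\ \bigsqcup_{s=1}^{d-1}U_s^+\ \sqcup\ [y_d,\infty).
\end{equation}

\subsection{The count}
Let $t_0\leq t<t_1$. We determine how much each finite piece in \eqref{eq:union} grows when $t$ is replaced by $t+1$. Write $v=bc+f$, so that $(b,f)$ is $(7,16)$ in case (A) and $(13,29)$ in case (B).

Since $t+1<c$, the set $U_0(t)=T(0,t)$ has $\binom{t+2}{2}$ elements and $U_0(t+1)$ has $\binom{t+3}{2}$. So $U_0$ gains $t+2$ elements.

The set $U_s^-(t)$ is a translate of $\{k\in[0,v):\sigma(k)\leq t-s\}$. It gains the numbers $k=jc+i<v$ with $i+j=t+1-s$. In both cases $b+f\leq t+1-s<c$. Hence there is exactly one such number for each $j=0,\dots,b-1$, and none for $j\geq b$. So $U_s^-$ gains $b$ elements.

All triangles of $U_s$ have their corner at most $se$, and $\sigma(k+c)=\sigma(k)+1$. Therefore adding $c$ is a bijection
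$$
U_s(t)\cap[se,\infty)\longrightarrow U_s(t+1)\cap[se+c,\infty).
$$
By \eqref{eq:solid}, both $U_s(t)$ and $U_s(t+1)$ contain $[y_s,\,se+c)$. So $U_s^+$ gains $c$ elements.

Adding up, we find
$$
|E_{t+1}\setminus E_t|=t+2+db+(d-1)c.
$$
This is $t+352$ in case (A) and $t+1047$ in case (B), which proves part (ii) of Proposition \ref{prop:growth}. \qed

\end{document}
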